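\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{df}[thm]{Definition}

\newcommand{\HN}{{\rm HN}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\MM}{{\rm M}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lB}{\mathtt{B}}
\newcommand{\lR}{\mathtt{R}}
\newcommand{\lD}{\mathtt{D}}
\newcommand{\lU}{\mathtt{U}}

\begin{document}

\title{The Number of Time-Consistent Tree-Child Networks\\ and Their Square-Root Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve two counting problems for time-consistent tree-child networks, also known as hybridization networks. First, we prove that their number with $n$ leaves is asymptotic to $\gamma\,n!^2(27/4)^ne^{3a_1(3n)^{1/3}}$, where $\gamma>0$ is a constant and $a_1$ is the largest zero of the Airy function. Their number of reticulations is asymptotically normal, centered at $n-\frac13\log n$. Second, we prove that the counting formula for a fixed number $k$ of reticulations holds precisely when $k=o(n^{1/2})$, and we find the correction factor for $k\sim cn^{1/2}$. Thus, unlike for galled networks, the exponent $1/3$ in earlier work on this class does not mark a threshold. Both results come from an exact encoding of the networks by weighted words.
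\end{abstract}

\section{Introduction and Results}

Two species can hybridize only if they live at the same time. A phylogenetic network that describes a history of hybridizations should therefore admit a dating of its nodes in which the parents of each hybrid are contemporaries; see \cite{BaSeSt,St}. This condition is not local, and the networks satisfying it have been harder to count than those in other standard classes. In this paper, we count the tree-child networks that satisfy it. We first fix the terminology and then recall what is known.

\begin{df}[Phylogenetic Networks]
A {\it phylogenetic network} with $n$ leaves is a finite directed acyclic graph without parallel edges that has
\begin{itemize}
\item one {\it root}, with indegree $0$ and outdegree $1$;
\item $n$ {\it leaves}, with indegree $1$ and outdegree $0$, carrying the distinct labels $1,\ldots,n$;
\item any number of {\it tree nodes}, with indegree $1$ and outdegree $2$, and of {\it reticulations}, with indegree $2$ and outdegree $1$;
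\end{itemize}
and no other nodes. An edge is a {\it reticulation edge} if it ends in a reticulation and a {\it tree edge} otherwise. Networks are counted up to isomorphisms that preserve the leaf labels.
\end{df}

\begin{df}[Hybridization Networks]
A network is {\it tree-child} if a tree edge leaves each of its non-leaf nodes \cite{CaRoVa}. It is {\it time-consistent} (or {\it temporal}) if there is a real function $\tau$ on its nodes with $\tau(v)=\tau(v')$ for every reticulation edge $(v,v')$ and $\tau(v)<\tau(v')$ for every tree edge $(v,v')$. As in \cite{FuStZh}, a network with both properties is called a {\it hybridization network}.
\end{df}

We write $\HN_{n,k}$, $\TC_{n,k}$ and ${\rm PN}_{n,k}$ for the numbers of hybridization, tree-child and general networks with $n$ leaves and $k$ reticulations. The totals over $k$ for the first two classes are $\HN_n$ and $\TC_n$. The zeros of the Airy function $\Ai$ are $a_1>a_2>\cdots$, with $a_1=-2.338\ldots$.

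The growth of $\TC_n$ is well understood. After the first bounds in \cite{McSeWe}, it was proved in \cite{FuYuZh} that
\begin{equation}\label{TC-total}
\TC_n=\Theta\left(n^{-2/3}e^{a_1(3n)^{1/3}}\left(\frac{12}{e^2}\right)^nn^{2n}\right);
\end{equation}
see \cite{Po,Airy} for recent refinements. Much less is known about $\HN_n$. Bienvenu, Lambert and Steel \cite{BiLaSt} showed that $\HN_n/\TC_n\rightarrow0$. They also proved that there are $n!(n-1)!^2/2^{n-1}$ hybridization networks {\it together with a total order of their $n-1$ events in time}. Since a network has at most $(n-1)!$ such orders, this and (\ref{TC-total}) place the exponential growth rate of $\HN_n/n!^2$ between $1/2$ and $12$. The much smaller class of time-consistent galled trees has been enumerated; see \cite{AgFuGiRoSe}. For $\HN_n$, as far as we know, neither a recurrence nor the growth rate has been found.

We give a recurrence in Corollary~\ref{rec} below and deduce the following from it.

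\begin{pro}\label{result-poly}
There is an entire function $\gamma(u)$, positive on $[0,\infty)$, such that as $n\rightarrow\infty$,
\[
\sum_{k=0}^{n-2}\HN_{n,k}u^{n-2-k}=n!^2\left(\frac{27}{4}\right)^ne^{3a_1(3n)^{1/3}}n^{(u-1)/3}\left(\gamma(u)+\Oh(n^{-1/6})\right),
\]
uniformly for $u$ in compact subsets of ${\mathbb C}$.
\end{pro}

This yields our first main result.

\begin{thm}\label{result-total}
As $n\rightarrow\infty$,
\[
\HN_n=\gamma(1)\,n!^2\left(\frac{27}{4}\right)^ne^{3a_1(3n)^{1/3}}\left(1+\Oh(n^{-1/6})\right).
\]
Moreover, the number $R_n$ of reticulations of a uniformly random hybridization network with $n$ leaves satisfies
\[
\frac{R_n-n+\frac13\log n}{\sqrt{\frac13\log n}}\stackrel{d}{\longrightarrow}N(0,1).
\]
\end{thm}

By (\ref{TC-total}), the proportion of tree-child networks that are time-consistent is therefore
\[
\Theta\left(n^{5/3}e^{2a_1(3n)^{1/3}}(9/16)^n\right).
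\]
The limit law also differs from that for tree-child networks, where $n-1$ minus the number of reticulations converges to a Poisson variable with mean $1/2$; see \cite{ChFuLiWaYu}.

We next turn to networks with few reticulations. Put
\[
\MM_{n,k}:=\frac{2^{k-1}\sqrt2}{k!}\left(\frac2e\right)^nn^{n+2k-1}.
\]
For fixed $k$, this is the first-order asymptotics of many network classes; see, e.g., \cite{FuHuYu}. Fuchs, Steel and Zhang \cite{FuStZh} obtained it for normal networks in the range $k=o(n^{1/3})$ and carried their asymptotic results over to hybridization networks. Yu and Zhang \cite{YuZh} then proved that
\begin{equation}\label{YZ}
{\rm PN}_{n,k}\sim\TC_{n,k}\sim\MM_{n,k},\qquad (k=o(n^{1/2})),
\end{equation}
and the same for normal networks. On the other hand, Fuchs and Yu \cite{FuYu} discovered that for galled networks the formula breaks down at $k\asymp n^{1/3}$. This leaves open which of the two thresholds applies to hybridization networks.

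The idea of \cite{FuYu} is to express the count exactly in terms of trees, to keep $k$ as a free parameter, and to isolate the factor by which the result deviates from $\MM_{n,k}$. In their case, the factor is $e^{-\sqrt{2k^3/n}}$. We find the corresponding factor for hybridization networks. Their substitution of trees into simplex networks does not keep track of time-consistency; we use an encoding with words. The same encoding gives Proposition~\ref{result-poly}. Let ${\mathcal B}$ denote the area under a standard Brownian excursion. Our second main result is the following.

\begin{thm}\label{result-few}
If $n\rightarrow\infty$ and $k/n^{1/2}\rightarrow c\in[0,\infty]$, then
\[
\frac{\HN_{n,k}}{\MM_{n,k}}\rightarrow\begin{cases}1,&\text{if }c=0;\\ e^{-c^2}\,\E\,e^{-3\sqrt2\,c\,{\mathcal B}},&\text{if }0<c<\infty;\\ 0,&\text{if }c=\infty.\end{cases}
\]
In particular, $\HN_{n,k}\sim\MM_{n,k}$ if and only if $k=o(n^{1/2})$.
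\end{thm}

By the known Laplace transform of ${\mathcal B}$ \cite[Eq.~(80)]{Ja}, the middle expression equals
\[
6\sqrt{\pi}\,c\,e^{-c^2}\sum_{j\geq1}e^{a_j(3c)^{2/3}}.
\]
The excursion area also appears for tree-child networks. Using a recurrence specific to that class, Pons Viver \cite{Po} proved that if $k/n^{1/2}\rightarrow c<\infty$, then
\[
\TC_{n,k}\sim\binom nk(2n+2k-3)!!\;e^{-c^2/3}\,\E\,e^{-\sqrt2\,c\,{\mathcal B}}.
\]
Here $\binom nk(2n+2k-3)!!\sim\MM_{n,k}$ by Stirling's formula. Dividing Theorem~\ref{result-few} by this formula and by (\ref{YZ}) gives a phase transition.

\begin{cor}
If $k=o(n^{1/2})$, then a uniformly random phylogenetic network with $n$ leaves and $k$ reticulations is a hybridization network with probability tending to $1$. If $k/n^{1/2}\rightarrow c<\infty$, then a uniformly random tree-child network with $n$ leaves and $k$ reticulations is time-consistent with probability tending to
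\[
e^{-2c^2/3}\,\frac{\E\,e^{-3\sqrt2\,c\,{\mathcal B}}}{\E\,e^{-\sqrt2\,c\,{\mathcal B}}}.
\]
This limit lies in $(0,1)$ for $c>0$ and tends to $0$ as $c\rightarrow\infty$.
\end{cor}

The paper is organized as follows. Section~\ref{words} contains the encoding. Proposition~\ref{result-poly} and Theorem~\ref{result-total} are proved in Section~\ref{total}, and Theorem~\ref{result-few} in Section~\ref{few}. Section~\ref{con} lists some remaining questions.

\section{Weighted Words}\label{words}

In this section, we derive an exact formula for $\HN_{n,k}$, where $n\geq2$. We use the decomposition of a network into events from \cite{BiLaSt}. There, all orders of the events are counted. Here, we select one order by a depth-first search.

Consider a hybridization network with $n$ leaves and $k$ reticulations. Counting edges shows that it has $n+k-1$ tree nodes and $2n+k-1$ tree edges. By the tree-child property, both parents of a reticulation are tree nodes, and no tree node is a parent of two reticulations. A reticulation together with its parents is called a {\it reticulation event}. Each of the other $n-1-k$ tree nodes is called a {\it branching event}.

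The function $\tau$ is constant on each event, so no tree edge joins an event to itself. Thus, a branching event has one incoming and two outgoing tree edges, and a reticulation event has two incoming and three outgoing tree edges. Also, from every node a path of tree edges leads to a leaf, and such a path can be traced backwards in only one way. Hence, the network has no non-trivial automorphism that fixes the leaves.

For a word $v$ in the letters $\lB,\lR,\lD$, let $|v|_{\lB},|v|_{\lR},|v|_{\lD}$ be the numbers of occurrences of the letters, and set
\[
h(v):=1+|v|_{\lB}+2|v|_{\lR}-|v|_{\lD},\qquad d(v):=|v|_{\lD}-|v|_{\lR}.
\]
The {\it weight} ${\rm wt}(v)$ is the product of $\max\{d(v'),0\}$ over all $v'$ such that $v'\lR$ is a prefix of $v$. Let ${\mathcal W}_{n,k}$ be the set of words with $n-1-k$ letters $\lB$, $k$ letters $\lR$ and $n+k$ letters $\lD$ in which every proper prefix $v'$ has $h(v')\geq1$. These are the \L ukasiewicz words of plane trees with outdegrees $2$, $3$ and $0$.

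\begin{lmm}\label{encoding}
We have
\[
\HN_{n,k}=\frac{n!}{2^{n-1-k}}\sum_{v\in{\mathcal W}_{n,k}}{\rm wt}(v).
\]
\end{lmm}

\begin{proof}
Call a hybridization network {\it oriented} if the two outgoing edges of every branching event are ordered. Since there are no automorphisms, the number of oriented networks is $2^{n-1-k}\HN_{n,k}$.

We explore an oriented network using a {\it stack} and a {\it list} of tree edges. Initially, the stack holds the edge leaving the root and the list is empty. While the stack is non-empty, remove its top edge $e$ and do the following.
\begin{itemize}
\item If $e$ enters a branching event, write $\lB$ and push the two outgoing edges in their given order.
\item If $e$ enters a reticulation event whose other incoming edge $e'$ is in the list, write $\lR$, record the position of $e'$ in the list, and delete $e'$ from the list. Push the three outgoing edges: first the one leaving the endpoint of $e$, then the one leaving the reticulation, then the one leaving the endpoint of $e'$.
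\item In all other cases, write $\lD$ and append $e$ to the list.
\end{itemize}

Suppose that each incoming edge of an event is pushed exactly once. Then the event is processed exactly once. Indeed, for a reticulation event, the incoming edge that leaves the stack first goes to the list, and the second one causes the letter $\lR$. By induction along $\tau$, every event is processed exactly once. At the end, the list consists of the $n$ edges entering leaves, and we record the order in which their labels appear.

When the prefix $v'$ has been written, the stack has size $h(v')$ and the list has length $d(v')$. So the output consists of a word $v\in{\mathcal W}_{n,k}$, one of ${\rm wt}(v)$ possible sequences of positions, and one of $n!$ permutations.

Conversely, given such data, run the same procedure with edges whose endpoints have not yet been created. At a letter $\lB$ or $\lR$, create the corresponding event and its outgoing edges. At the end, attach labeled leaves to the edges in the list. The resulting graph has no parallel edges, because the two parents of a reticulation are distinct new nodes. It is tree-child by construction. It is acyclic and time-consistent, with $\tau$ the step at which a node is created.

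An edge that is moved to the list in this construction ends either in a leaf or in a reticulation event whose other incoming edge leaves the stack later. Therefore, exploring the constructed network returns the given data. The two maps are mutually inverse, which proves the lemma.
\end{proof}

The lemma gives a recurrence. Define polynomials $w_m(j)$ in $u$, for $m\geq2$ and $j\geq1$, by $w_2(1)=w_2(2)=1/2$, $w_2(j)=0$ for $j>2$, and
\begin{equation}\label{rec-w}
w_{m+1}(j)=\sum_{i=1}^{m}w_m(i)\left((m-i){\bf 1}_{\{j\leq i+2\}}+\frac u2{\bf 1}_{\{j\leq i+1\}}\right).
\end{equation}
Note that $w_m(j)=0$ for $j>m$.

\begin{cor}\label{rec}
For $n\geq2$, we have $\sum_k\HN_{n,k}u^{n-2-k}=n!\,w_n(1)$.
\end{cor}

\begin{proof}
A word in ${\mathcal W}_{n,k}$ with non-zero weight starts with $\lB$. Multiply its weight by $1/2$ for this letter and by $u/2$ for every further $\lB$. We claim that $w_m(j)$ is the total weight of the words $v$ with $|v|_{\lB}+|v|_{\lR}=m-1$ and $h(v)=j$ on whose prefixes $h$ is positive. For $m=2$, the words of non-zero weight are $\lB$ and $\lB\lD$. Such a word with $h=i$ has $d=m-i$, and appending $\lR$ or $\lB$ followed by a run of $\lD$'s gives (\ref{rec-w}). Finally, a word in ${\mathcal W}_{n,k}$ is a word with $m=n$ and $j=1$ followed by $\lD$.
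\end{proof}

For $n=2,\ldots,6$, this gives $\HN_n=1,\ 6,\ 105,\ 3930,\ 261765$.

\section{All Hybridization Networks}\label{total}

In this section, we prove Proposition~\ref{result-poly} and Theorem~\ref{result-total}. The use of Airy functions as approximate solutions of recurrences like (\ref{rec-w}) is due to Elvey Price, Fang and Wallner \cite{ElFaWa}; see also \cite{FuYuZh,GhWa}. Their comparison argument determines a sequence up to bounded factors. To obtain convergence, and to allow complex $u$, we combine the approximate solution with a spectral gap, as in the adiabatic theorem.

Throughout the section, $u$ lies in a fixed disc, $m$ is sufficiently large, and constants depend only on the disc. We set
\[
\eps=\eps_m:=(3m)^{-1/3}.
\]

We first rescale (\ref{rec-w}). Let $X$ be a random integer with distribution
\[
p(x):=\frac13\left(\frac23\right)^{2-x},\qquad (x\leq2).
\]
Then $\E X=0$, $\E X^2=6$ and $\E X^3=-30$. On $\ell^2=\ell^2(\{1,2,\ldots\})$, define the contractions
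\[
(Pf)(j):=\sum_{i\geq1}p(j-i)f(i),\quad (Qf)(j):=(Pf)(j+1),\quad (D_mf)(j):=\left(1-\frac jm\right)_{\!+}f(j),
\]
where $s_+=\max\{s,0\}$. With
\begin{equation}\label{def-f}
f_m(j):=\left(\frac32\right)^j\left(\frac4{27}\right)^m\frac{w_m(j)}{(m-1)!},
\end{equation}
the recurrence becomes
\[
f_{m+1}=K_mf_m,\qquad K_m:=PD_m+u\eps^3Q.
\]
We will show that $f_m$ is governed by
\[
\Lambda_m:=m^{1+u/3}e^{3a_1(3m)^{1/3}},\qquad \lambda_m:=\frac{\Lambda_{m+1}}{\Lambda_m}=1+3a_1\eps^2+(3+u)\eps^3+\Oh(\eps^4).
\]

Let $A(t):=\Ai(a_1+t)$. Then $A(0)=0$, $A'(0)>0$ and $A''=(t+a_1)A$. As $t\rightarrow\infty$, $A$ and all its derivatives decay faster than any exponential.

\begin{lmm}\label{approx}
There are real vectors $F_m\in\ell^2$, not depending on $u$, with the following properties.
\begin{itemize}
\item[(i)] Uniformly in $j\geq1$, we have $F_m(j)=A(\eps j)+\Oh(\eps e^{-\eps j})$. In particular, $\|F_m\|=\Theta(\eps^{-1/2})$. Moreover, $F_m(1)=\frac32A'(0)\eps+\Oh(\eps^2)$.
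\item[(ii)] $\|F_{m+1}-F_m\|=\Oh(\eps^3\|F_m\|)$.
\item[(iii)] $\|K_mF_m-\lambda_mF_{m+1}\|=\Oh(\eps^4\|F_m\|)$.
\item[(iv)] $\|K_m^*F_{m+1}-F_m\|=\Oh(\eps^{3/2}\|F_m\|)$.
\end{itemize}
\end{lmm}

\begin{proof}
For $0<|\omega|<1$, we have $\E\,\omega^{-X}=1/(\omega^2(3-2\omega))$. This function equals $1$ at $\omega=-1/2$, where its derivative is non-zero. Hence there is $\omega=-1/2+\Oh(\eps^2)$, analytic in $\eps$, with
\begin{equation}\label{omega}
\E\,\omega^{-X}=1+3a_1\eps^2.
\end{equation}
Put $q(t):=-t^2/2-5a_1t/6$ and
\[
\beta:=\frac{(1+\eps q(-\eps))A(-\eps)}{A'(0)/\omega-A'(-\eps)}=\frac\eps3+\Oh(\eps^2),
\]
which is also analytic in $\eps$. We define
\[
G_\eps(t):=(1+\eps q(t))A(t)+\beta A'(t),\qquad F_m(j):=G_\eps(\eps j)-\beta A'(0)\omega^j.
\]
The last formula makes sense for $j\geq-1$, and $\beta$ was chosen so that
\begin{equation}\label{boundary}
F_m(0)=F_m(-1)=0.
\end{equation}
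Part (i) follows directly from the definition.

In the rest of the proof, $j\geq1$ and $t=\eps j$. We write $\approx$ for equality up to $\Oh(\eps^4e^{-t})$, uniformly in $j$. An error of this size has norm $\Oh(\eps^4\|F_m\|)$. Since $\eps_{m+1}=\eps-\eps^4+\Oh(\eps^7)$, we have
\begin{equation}\label{time-step}
F_{m+1}(j)\approx F_m(j)-\eps^3tA'(t),
\end{equation}
which proves (ii).

For (iii), we may drop the positive part in the definition of $D_m$. This affects only the entries with index greater than $m$, and it changes $D_mF_m$ by $\Oh(e^{-\sqrt m})$ in norm. Since $X\leq2$ and (\ref{boundary}) holds, the $j$-th entry of $PD_mF_m$ then becomes
\begin{equation}\label{PD}
\E\left[\left(1-\frac{j-X}{m}\right)F_m(j-X)\right].
\end{equation}
We treat the two summands of $F_m$ separately.

By (\ref{omega}), the term $-\beta A'(0)\omega^j$ is multiplied by $1+3a_1\eps^2$ in (\ref{PD}). The error is $\Oh(\eps j|\omega|^j/m)\approx0$.

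The other term contributes $\E\,\Psi(t-\eps X)$, where $\Psi(t)=(1-3\eps^2t)G_\eps(t)$. By Taylor's formula and the moments of $X$,
\begin{align*}
\E\,\Psi(t-\eps X)&\approx\Psi+3\eps^2\Psi''+5\eps^3\Psi'''\\
&\approx(1+3a_1\eps^2)G_\eps+3\eps^2{\mathcal L}G_\eps+5\eps^3A''',
\end{align*}
where ${\mathcal L}g:=g''-(t+a_1)g$. The Airy equation gives
\[
{\mathcal L}A=0,\qquad{\mathcal L}A'=A,\qquad{\mathcal L}(qA)=-A-\left(2t+\tfrac53a_1\right)A',\qquad A'''=A+(t+a_1)A'.
\]
Consequently,
\[
3\eps^2{\mathcal L}G_\eps+5\eps^3A'''\approx\eps^3\left(-3A-(6t+5a_1)A'+A+5A+5(t+a_1)A'\right)=\eps^3(3A-tA').
\]
Adding the two contributions and using (i) and (\ref{time-step}), we see that (\ref{PD}) is
\[
\approx(1+3a_1\eps^2)F_m(j)+\eps^3(3A-tA')\approx(1+3a_1\eps^2+3\eps^3)F_{m+1}(j).
\]
Finally, $(QF_m)(j)=\E F_m(j+1-X)=A(t)+\Oh(\eps e^{-t})$, so $u\eps^3(QF_m)(j)\approx u\eps^3F_{m+1}(j)$. This proves (iii).

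For (iv), extend $F_m$ to ${\mathbb Z}$ by setting it to zero for $j\leq0$, and let $\nabla$ be the difference operator. Since $\E X=0$, we have $|\E e^{i\theta X}-1|=\Oh(|1-e^{i\theta}|^2)$ for $|\theta|\leq\pi$. By Parseval's identity,
\[
\|P^*F_m-F_m\|=\Oh(\|\nabla^2F_m\|_{\ell^2({\mathbb Z})}).
\]
The second differences of $F_m$ are $\Oh(\eps^2e^{-\eps|j|}+\eps(2/3)^{|j|})$, so the right-hand side is $\Oh(\eps)=\Oh(\eps^{3/2}\|F_m\|)$. Also, $\|D_mF_m-F_m\|=\Oh(\eps^2\|F_m\|)$ by (i). Since $K_m^*=D_mP^*+\bar u\eps^3Q^*$, these two bounds and (ii) give (iv).
\end{proof}

We next show that vectors orthogonal to $F_m$ grow more slowly.

\begin{lmm}\label{gap}
There is $\delta>0$ such that $\|K_mx\|\leq(1-\delta\eps^2)|\lambda_m|\,\|x\|$ for all $x\perp F_m$.
\end{lmm}

\begin{proof}
Fix $\mu$ with $-a_1<\mu<-a_2$. We have $\|K_m-PD_m\|=\Oh(\eps^3)$ and $|\lambda_m|=1+3a_1\eps^2+\Oh(\eps^3)$. So it suffices to prove that $\|PD_mx\|^2\leq1-6\mu\eps^2$ for large $m$ and all unit vectors $x\perp F_m$. As $P$, $D_m$ and $F_m$ are real, we may take $x$ real. Suppose that the bound fails for infinitely many $m$, and pick a counterexample $x$ for each of them.

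Extend $x$ and $y:=D_mx$ by zero to ${\mathbb Z}$, and let $z$ be the convolution of $y$ and $p$ on ${\mathbb Z}$. Then $\|z\|\geq\|PD_mx\|$. Since $p$ is geometric,
\begin{equation}\label{yz}
y(j-2)=3z(j)-2z(j+1),\qquad\text{and hence}\qquad\|y\|^2=\|z\|^2+6\|\nabla z\|^2.
\end{equation}
With $v(j):=1-(1-j/m)_+^2$, we obtain
\begin{equation}\label{energy}
6\|\nabla z\|^2+\sum_{j\geq1}v(j)x(j)^2=1-\|z\|^2<6\mu\eps^2.
\end{equation}
Now $\|x-y\|^2\leq\sum_{j\geq1}v(j)x(j)^2$, and $\|y-z\|\leq4\|\nabla z\|$ by (\ref{yz}). Thus $\|x-z\|=\Oh(\eps)$.

We pass to functions of a real variable. Let $Z_m$ be the piecewise linear function with $Z_m(\eps j)=\eps^{-1/2}z(j)$, and set
\[
Y_m(t):=\eps^{-1/2}x(\lceil t/\eps\rceil),\qquad V_m(t):=\frac{v(\lceil t/\eps\rceil)}{6\eps^2}.
\]
Then $\|Y_m\|_{L^2}=1$ and $\|Y_m-Z_m\|_{L^2}\rightarrow0$, and (\ref{energy}) reads
\[
\int_{\mathbb R}(Z_m')^2+\int_0^\infty V_mY_m^2<\mu.
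\]
On $(0,\infty)$, the function $V_m$ is non-decreasing, and $V_m(t)\rightarrow t$ uniformly on bounded sets. In particular, $\limsup_m\int_T^\infty Y_m^2\leq\mu/T$ for every $T>0$.

By Rellich's theorem and this tail bound, along a subsequence, $Z_m$ converges weakly in $H^1({\mathbb R})$ and $Y_m$ converges in $L^2({\mathbb R})$ to a common limit $Y$. This limit has norm $1$ and vanishes on $(-\infty,0]$. By lower semicontinuity,
\[
\int_0^\infty\left(Y'(t)^2+tY(t)^2\right)dt\leq\mu.
\]
Moreover, $x\perp F_m$ and Lemma~\ref{approx}(i) give $\int_0^\infty YA=0$.

The operator $-d^2/dt^2+t$ on $(0,\infty)$ with Dirichlet boundary condition has discrete spectrum, consisting of the simple eigenvalues $-a_1<-a_2<\cdots$. Its first eigenfunction is $A$. So the last displayed integral is at least $-a_2>\mu$, a contradiction.
\end{proof}

The two lemmas together control every solution of the recurrence.

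\begin{lmm}\label{stable}
Let $M$ be sufficiently large, let $x_M\in\ell^2$, and put $x_{m+1}=\lambda_m^{-1}K_mx_m$ for $m\geq M$. Write
\[
x_m=\alpha_mF_m+r_m\quad\text{with }r_m\perp F_m,\qquad\sigma_m:=\frac{\|r_m\|}{\eps_m^2\|F_m\|}.
\]
Then $\alpha_m$ converges to a limit $\alpha$, and for $m\geq M$,
\[
\sigma_m+m^{1/6}|\alpha_m-\alpha|\leq C(|\alpha_M|+\sigma_M),
\]
where $C$ does not depend on $M$ or $x_M$.
\end{lmm}

\begin{proof}
By Lemma~\ref{approx}(iii),
\[
x_{m+1}=\alpha_mF_{m+1}+\alpha_me_m+\lambda_m^{-1}K_mr_m,\qquad\|e_m\|=\Oh(\eps^4\|F_m\|).
\]
We first project onto $F_{m+1}$. Since $\langle K_mr_m,F_{m+1}\rangle=\langle r_m,K_m^*F_{m+1}-F_m\rangle$, Lemma~\ref{approx}(iv) gives
\begin{equation}\label{alpha-step}
|\alpha_{m+1}-\alpha_m|\leq C_1\eps^{7/2}(|\alpha_m|+\sigma_m).
\end{equation}
Next, we project onto the orthogonal complement of $F_{m+1}$. By Lemma~\ref{approx}(ii), $\eps_m^2\|F_m\|$ changes by a factor $1+\Oh(\eps^3)$ from $m$ to $m+1$. So Lemma~\ref{gap} gives
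\[
\sigma_{m+1}\leq\left(1-\tfrac12\delta\eps^2\right)\sigma_m+C_1\eps^2|\alpha_m|.
\]
Set $\nu_m:=\max\{|\alpha_m|,\delta\sigma_m/(2C_1)\}$. The last inequality shows that $\delta\sigma_{m+1}/(2C_1)\leq\nu_m$. With (\ref{alpha-step}), this yields $\nu_{m+1}\leq(1+C_2\eps^{7/2})\nu_m$. Since $\sum_{s\geq m}\eps_s^{7/2}=\Oh(m^{-1/6})$, we get $\nu_m=\Oh(\nu_M)$. Summing (\ref{alpha-step}) completes the proof.
\end{proof}

We are now ready for the proofs of the proposition and the first theorem.

\begin{proof}[Proof of Proposition~\ref{result-poly}]
Apply Lemma~\ref{stable} to $x_m=f_m/\Lambda_m$ with a fixed large $M$. The initial vector is bounded uniformly in $u$, and each $\alpha_m$ is an entire function of $u$. The convergence is uniform on every disc, so the limit $\alpha(u)$ is entire. We have $|r_n(1)|\leq\|r_n\|=\Oh(\eps_n^{3/2})$. Hence, by Lemma~\ref{approx}(i),
\[
\frac{f_n(1)}{\Lambda_n}=\alpha_nF_n(1)+r_n(1)=\frac32A'(0)(3n)^{-1/3}\left(\alpha(u)+\Oh(n^{-1/6})\right).
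\]
By (\ref{def-f}) and Corollary~\ref{rec}, this is the claimed expansion with $\gamma(u)=3^{-1/3}A'(0)\alpha(u)$.

It remains to prove positivity. Fix $u\geq0$. The expansion shows that $\alpha(u)\geq0$. Suppose that $\alpha(u)=0$. Then $\|x_m\|/\|F_m\|\rightarrow0$ by Lemma~\ref{stable}.

Consider a second solution $\tilde x_m$, started at a large time $M$ from $\tilde x_M(j):=F_M(j){\bf 1}_{\{j\leq M\}}$. By Lemma~\ref{approx}(i), $\tilde\alpha_M\rightarrow1$ and $\tilde\sigma_M\rightarrow0$ as $M\rightarrow\infty$. So by Lemma~\ref{stable}, we can fix $M$ such that $\lim_m\tilde\alpha_m\neq0$.

By (\ref{rec-w}), $w_{m+1}(j)\geq w_m(m-1)$ for $j\leq m+1$. Induction then shows that $x_M(j)>0$ for all $1\leq j\leq M$. Thus $|\tilde x_M|\leq C'x_M$ entrywise for some $C'$. All entries of $\lambda_m^{-1}K_m$ are non-negative, so $|\tilde x_m|\leq C'x_m$ for all $m\geq M$. This gives $|\tilde\alpha_m|\leq\|\tilde x_m\|/\|F_m\|\rightarrow0$, a contradiction.
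\end{proof}

\begin{proof}[Proof of Theorem~\ref{result-total}]
The first claim is the case $u=1$ of Proposition~\ref{result-poly}. Dividing the general case by it gives
\[
\E\,u^{n-2-R_n}=n^{(u-1)/3}\left(\frac{\gamma(u)}{\gamma(1)}+\Oh(n^{-1/6})\right)
\]
uniformly for $|u|=1$. Put $s_n:=\sqrt{\frac13\log n}$ and $u=e^{i\theta/s_n}$ with $\theta$ real and fixed. Then the characteristic function of $(n-2-R_n-s_n^2)/s_n$ tends to $e^{-\theta^2/2}$. The limit law follows from L\'evy's continuity theorem.
\end{proof}

\section{Hybridization Networks with Few Reticulations}\label{few}

In this section, we prove Theorem~\ref{result-few}. We first rewrite Lemma~\ref{encoding} as an average over binary trees.

Set $N:=n-1+k$. Let ${\mathcal D}_N$ be the set of words that consist of a Dyck word with $N$ up-steps $\lU$ and $N$ down-steps $\lD$, followed by one more $\lD$. These words encode plane binary trees, and their number is the Catalan number $C_N$.

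A {\it cell} of such a word is a pair formed by an occurrence of the factor $\lU\lU$ and a letter $\lD$ somewhere to its left. Two cells {\it conflict} if they use the same $\lD$ or if their factors have a letter in common. In particular, every cell conflicts with itself. Let $Z$ be the number of cells. Let $\pi_k$ be the probability that no two of $k$ independent uniformly chosen cells conflict; we set $\pi_k=1$ if $Z=0$. From now on, $Z$ and $\pi_k$ are evaluated at a uniformly random word of ${\mathcal D}_N$.

\begin{lmm}\label{rook}
We have
\[
\HN_{n,k}=\frac{n!\,C_N}{2^{n-1-k}\,k!}\,\E\left[Z^k\pi_k\right].
\]
\end{lmm}

\begin{proof}
Replace $\lB$ by $\lU$ and $\lR$ by a marked factor $\lU\lU$. This is a bijection from ${\mathcal W}_{n,k}$ to the words of ${\mathcal D}_N$ with $k$ marked disjoint factors $\lU\lU$.

Now assign to the marked factors distinct letters $\lD$, each to the left of its factor. Going from left to right, the number of choices for a factor is the number of earlier $\lD$'s minus the number of earlier marked factors. So the number of assignments is the weight of the original word. The sum in Lemma~\ref{encoding} therefore counts words of ${\mathcal D}_N$ together with a conflict-free set of $k$ cells. A given word has $Z^k\pi_k/k!$ such sets.
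\end{proof}

For $0\leq r\leq N$, let $L_r$ be the number of $\lU$'s that have exactly $r$ letters $\lD$ to their left. Then
\[
Z=\sum_{r=0}^Nr(L_r-1)_+.
\]
Put $W_j:=\sum_{r<j}(L_r-1)$. The vector $(L_0,\ldots,L_N)$ is distributed as a sequence of independent variables with ${\mathbb P}(L_r=\ell)=2^{-\ell-1}$, $\ell\geq0$, conditioned on the event
\[
{\mathcal E}_N:=\{W_1,\ldots,W_N\geq0,\ W_{N+1}=-1\}.
\]
This event has probability $C_N2^{-2N-1}=\Theta(N^{-3/2})$.

The next lemma gives the fluctuations of $Z$. It rests on a joint invariance principle of a familiar type (see, e.g., \cite{Th}), whose short proof we include.

\begin{lmm}\label{fluct}
Let $\zeta_N:=(4Z-N^2)/N^{3/2}$. As $N\rightarrow\infty$,
\[
\zeta_N\stackrel{d}{\longrightarrow}\zeta:=-3\sqrt2\,{\mathcal B}+\sqrt{2/3}\,{\mathcal N},
\]
where ${\mathcal N}$ is standard normal and independent of ${\mathcal B}$. Moreover, $\sup_N\E\,e^{s\zeta_N}<\infty$ for every $s\geq0$.
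\end{lmm}

\begin{proof}
Set $\eta_r:=(L_r-1)_+-\frac12-\frac34(L_r-1)$ and $S_j:=\sum_{r<j}\eta_r$. Without conditioning, $L_r-1$ and $\eta_r$ are centered and uncorrelated, with variances $2$ and $1/8$. With $T_j:=\frac34W_j+S_j$, summation by parts gives
\begin{equation}\label{zeta}
\zeta_N=N^{-1/2}+4N^{-3/2}\sum_{j=1}^N(T_{N+1}-T_j).
\end{equation}

We first condition only on $W_{N+1}=-1$. Fix $\theta\in(0,1)$ and let $j=\lfloor(1-\theta)N\rfloor$. By the local limit theorem, the conditional law of $(L_0,\ldots,L_{j-1})$ has the density
\begin{equation}\label{density}
\theta^{-1/2}\exp\left(-\frac{W_j^2}{4\theta N}\right)+o(1)
\end{equation}
with respect to the unconditioned law, where the error term is uniform. Together with Donsker's theorem, this shows that on $[0,1-\theta]$,
\begin{equation}\label{bridge}
N^{-1/2}\left(W_{\lfloor Nt\rfloor},S_{\lfloor Nt\rfloor}\right)\stackrel{d}{\longrightarrow}\left(\sqrt2\,{\bf b}(t),8^{-1/2}{\bf w}(t)\right),
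\end{equation}
where ${\bf b}$ is a Brownian bridge and ${\bf w}$ is an independent Brownian motion. The conditional law is invariant under reversing the sequence. This gives tightness near $t=1$, so (\ref{bridge}) holds on $[0,1]$.

By the cycle lemma, rotating the sequence cyclically at the first minimum of $W$ produces the law conditioned on ${\mathcal E}_N$. This rotation is almost surely continuous at the limit in (\ref{bridge}), because ${\bf b}$ has a unique minimum. By Vervaat's theorem \cite{Ve}, it turns ${\bf b}$ into a standard excursion. The increments of ${\bf w}$, rotated at a time independent of ${\bf w}$, again form a Brownian motion $\tilde{\bf w}$ that is independent of ${\bf b}$. So, by (\ref{zeta}), $\zeta_N$ converges in law to
\[
-3\sqrt2\,{\mathcal B}+\sqrt2\int_0^1\left(\tilde{\bf w}(1)-\tilde{\bf w}(t)\right)dt.
\]
The integral is a centered normal variable with variance $1/3$. This proves the first claim.

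For the second claim, (\ref{zeta}) gives $\zeta_N\leq1+8N^{-1/2}\max_j|T_j|$. The rotation increases $\max_j|T_j|$ by a factor of at most $3$. Before the rotation, this maximum is at most $H_1+2H_2$. Here, $H_1$ is the largest absolute partial sum of the first half of the increments of $T$, and $H_2$ is the same quantity for the second half read backwards.

As in (\ref{density}), the law of each half has a bounded density with respect to the unconditioned law. Under the latter, the increments are independent and centered, and they have finite exponential moments near $0$. So Doob's inequality shows that $\E\exp(sH_i/\sqrt N)$ stays bounded as $N\rightarrow\infty$, for every fixed $s$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The factor $\pi_k$ is handled as in the birthday problem.

\begin{lmm}\label{birthday}
If $k/N^{1/2}\rightarrow c<\infty$, then $\pi_k\rightarrow e^{-10c^2/3}$ in probability.
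\end{lmm}

\begin{proof}
Without conditioning, $\E(L_r-1)_+=1/2$ and $\E(L_r-2)_+=1/4$. By Chernoff's bound, for fixed $\theta>0$, the probability that some partial sum of either sequence deviates from its mean by more than $\theta N$ is exponentially small. This remains true after conditioning on ${\mathcal E}_N$. Hence, in probability, $Z\sim N^2/4$ and
\begin{align*}
\Gamma_1&:=\sum_{s=1}^N\Big(\sum_{r\geq s}(L_r-1)_+\Big)^2\sim\frac{N^3}{12},\\
\Gamma_2&:=\sum_{r=0}^Nr^2\big((L_r-1)_++2(L_r-2)_+\big)\sim\frac{N^3}{3}.
\end{align*}
Here, $\Gamma_1$ counts the ordered pairs of cells with the same $\lD$, and $\Gamma_2$ counts those whose factors share a letter. At most $3Z$ pairs are of both kinds. So, given the word, the expected number of conflicting pairs among $k$ independent cells is
\[
\kappa=\binom k2\frac{\Gamma_1+\Gamma_2+\Oh(Z)}{Z^2},
\]
and $\kappa\rightarrow\frac{c^2}{2}\cdot16\cdot\frac5{12}=\frac{10}3c^2$ in probability.

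We now use the following form of the Chen--Stein bound \cite[Theorem~1]{ArGoGo}. Let $(I_a)$ be finitely many indicators whose sum has mean $\kappa$. Suppose that each $I_a$ is independent of $(I_b)_{b\notin B_a}$, where $a\in B_a$. Then
\[
\Big|{\mathbb P}\Big(\sum_aI_a=0\Big)-e^{-\kappa}\Big|\leq\sum_a\sum_{b\in B_a}\E I_a\,\E I_b+\sum_a\sum_{b\in B_a\setminus\{a\}}\E[I_aI_b].
\]
We apply this with the word fixed. The index $a$ runs over the two-element subsets of $\{1,\ldots,k\}$, $I_a$ indicates a conflict between the two cells, and $B_a$ consists of the subsets that meet $a$. Any cell conflicts with at most $4N$ cells. So each of the $\Oh(k^3)$ terms on the right is at most $(4N/Z)^2$. Thus $|\pi_k-e^{-\kappa}|=\Oh(k^3N^2/Z^2)$, which tends to $0$ in probability.
\end{proof}

For larger $k$, we use an edge deletion argument of the kind applied to tree-child networks in \cite{FuYuZh,YuZh}.

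\begin{lmm}\label{upper}
For all $n\geq2$ and $k\geq0$,
\[
\frac{\HN_{n,k}}{\MM_{n,k}}\leq\frac{\HN_{n,0}}{\MM_{n,0}}\,e^{-k(k-1)/(4n)}.
\]
\end{lmm}

\begin{proof}
We may assume that $k\leq n-2$. Take a hybridization network with $j+1$ reticulations and one of its $2(j+1)$ reticulation edges. Delete this edge and suppress both of its endpoints. This creates two new tree edges, and the other parent of the deleted reticulation becomes a branching event. The result is tree-child, and the restriction of $\tau$ shows that it is time-consistent.

The original network and the chosen edge can be recovered from the result and its two new edges. One of these edges leaves one of the $n-1-j$ branching events, and the other is one of the $2n+j-1$ tree edges. Therefore,
\[
(j+1)\HN_{n,j+1}\leq(n-1-j)(2n+j-1)\HN_{n,j}\leq2n^2e^{-j/(2n)}\HN_{n,j}.
\]
Since $(j+1)\MM_{n,j+1}=2n^2\MM_{n,j}$, multiplying these inequalities for $0\leq j<k$ gives the claim.
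\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{result-few}]
Let $c<\infty$. By Lemma~\ref{rook}, Stirling's formula and $C_N\sim4^N/(\sqrt\pi N^{3/2})$,
\[
\frac{\HN_{n,k}}{\MM_{n,k}}\sim\left(\frac Nn\right)^{2k}\E\left[\left(1+\frac{\zeta_N}{\sqrt N}\right)^k\pi_k\right].
\]
The first factor tends to $e^{2c^2}$. By Lemmas~\ref{fluct} and~\ref{birthday}, the variable inside the expectation converges in law to $e^{c\zeta}e^{-10c^2/3}$. It lies between $0$ and $e^{k\zeta_N/\sqrt N}$, so it is uniformly integrable by Lemma~\ref{fluct}. Consequently,
\[
\frac{\HN_{n,k}}{\MM_{n,k}}\rightarrow e^{2c^2}\cdot e^{-10c^2/3}\cdot e^{c^2/3}\,\E\,e^{-3\sqrt2\,c\,{\mathcal B}}=e^{-c^2}\,\E\,e^{-3\sqrt2\,c\,{\mathcal B}}.
\]
This includes the case $c=0$. In particular, $\HN_{n,0}\sim\MM_{n,0}$, and the case $c=\infty$ then follows from Lemma~\ref{upper}. Since the limit is less than $1$ whenever $c>0$, the last statement of the theorem follows by passing to subsequences.
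\end{proof}

\section{Conclusion}\label{con}

We showed that hybridization networks correspond to weighted \L ukasiewicz words and used this to count them at both ends of the range of $k$. For $k=o(n^{1/2})$, time-consistency costs nothing to first order. It follows that the cube-root transition found in \cite{FuYu} for random tree-child networks also holds for random hybridization networks, although it does not affect their number. At $k\asymp n^{1/2}$, time-consistency costs a constant factor. When $k$ is unrestricted, it lowers the exponential growth rate from $12$ to $27/4$, the growth rate of ternary trees.

Two questions remain. First, our proof gives the constant $\gamma(1)$ as a limit, and we do not know a closed form for it. For tree-child networks, the corresponding constant is explicit \cite{Po}. Second, we did not determine the asymptotics of $\HN_{n,k}$ between the two ends, for instance when $k/n$ tends to a constant in $(0,1)$. Lemma~\ref{encoding} is exact for all $k$, so it provides a starting point for this range as well.

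\end{document}
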